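\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newproof{pf}{Proof}

\begin{document}
\title{A short proof of the 1--2--3 Conjecture for regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przyby{\l}o proved that adjacent vertices of a $d$-regular graph can be given different weighted degrees using the edge weights $1,2,3,4$ if $d\geq 2$, and using $1,2,3$ if $d\geq 10^8$. Both facts now follow from Keusch's solution of the 1--2--3 Conjecture. We give a short, deterministic and self-contained proof that $1,2,3$ suffice for all $d\geq 2$. It follows Keusch's plan, but removes most of its technical work, in particular the long analysis of a parity obstruction.
\end{abstract}

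\maketitle

\section{Introduction}

All graphs in this note are finite and simple. Given weights $\omega(e)$ on the edges of a graph $G=(V,E)$, the \emph{sum} at a vertex $v$ is the total weight $\sigma(v)$ of the edges incident with $v$. An edge whose ends have equal sums is a \emph{conflict}, and a weighting without conflicts is called \emph{vertex-colouring}. If the weights lie in $\{1,\ldots,k\}$, we speak of an \emph{edge $k$-weighting}. The problem of making $k$ small is a local version of the irregularity strength problem of Chartrand et al.~\cite{Chartrand}, in which all sums have to be different. Karo\'nski, {\L}uczak and Thomason~\cite{KLT} proposed the following answer and verified it for $3$-colourable graphs.

\begin{conjecture}[1--2--3 Conjecture]\label{Conj}
If no component of $G$ is a single edge, then $G$ has a vertex-colouring edge $3$-weighting.
\end{conjecture}

The bounds $30$, $16$ and $13$ in place of $3$ were obtained in~\cite{ADMRT}, \cite{ADR} and~\cite{WangYu}, and the bound $5$ by Kalkowski, Karo\'nski and Pfender~\cite{KKP}. For $d$-regular graphs, Bensmail~\cite{Bensmail} reached $4$ when $d=5$. Przyby{\l}o~\cite{PrzybyloReg} reached $4$ for all $d\geq 2$ by a variant of Kalkowski's algorithm, and $3$ for $d\geq 10^8$ by a separate argument with several rounds of the Lov\'asz Local Lemma. He later extended the second result to graphs whose minimum degree is at least a large multiple of the logarithm of the maximum degree~\cite{PrzybyloMin}. Finally, Keusch proved the bound $4$ in general~\cite{Keusch4}, and then Conjecture~\ref{Conj} itself~\cite{Keusch3}.

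Since then Deng~\cite{Deng} has shown that any three distinct real weights suffice for $d$-regular graphs with $d\geq 2$. His construction covers the triples which are not arithmetic progressions, and for $1,2,3$ he appeals to~\cite{Keusch3}. We know of no proof for these weights and all regular graphs other than Keusch's general one. The aim of this note is to provide a short one.

\section{Main Result}

\begin{theorem}\label{MainTh}
If $G$ is $d$-regular and $d\geq 2$, then $G$ has a vertex-colouring edge $3$-weighting.
\end{theorem}

This contains both theorems of~\cite{PrzybyloReg}. The statement is a special case of Keusch's theorem, and our contribution is the proof, which relies on no outside result.

The plan is due to Keusch~\cite{Keusch3}, whose lemmas we number as in the arXiv version. An independent set $I$ receives even sums, and its complement $R$ receives odd sums which colour $G[R]$ properly. A maximum cut brings each vertex of $R$ within $1$ of its intended sum, and the edges between $I$ and $R$ supply the difference. Edges leading to an independent set are also used for such corrections in~\cite{PrzybyloReg}. The plan works only if $|R|$ is even. In~\cite{Keusch3} the opposite parity leads to a long case analysis, in which one or two vertices are deleted, the independent set is built to suit the case, and weights are constrained along a prescribed path so that they can be repaired later.

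We simplify this in two places. First, regularity lets us separate the two sides of the cut by sign instead of by residue modulo $4$. The whole weighting of $G[R]$ then comes from one rule: each arc of a balanced digraph gets the sign of its head. Second, we choose $I$ once, greedily. If $|R|$ is odd and $G$ is not bipartite, a divisibility argument finds a single vertex of $R$ which can be given an even sum by a local adjustment.

Adding $2$ to every weight in a $d$-regular graph adds $2d$ to every sum. Hence from now on \emph{a weighting takes its values in $\{-1,0,1\}$}. We put $\omega(uv)=0$ if $uv$ is not an edge. If some edges of a graph are oriented, we call them \emph{arcs}, and $d^+(v)$ and $d^-(v)$ are the numbers of arcs leaving and entering $v$.

\section{Proof of Theorem~\ref{MainTh}}

\subsection{Tools}

The first lemma is the case of \cite[Lemma~3]{Keusch3} that regular graphs require. The use of a maximum cut to guarantee a flow goes back to~\cite{Keusch4}.

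\begin{lemma}\label{CutLemma}
Every graph $H$ has a weighting and a map $\varepsilon:V(H)\to\{-1,1\}$ such that all sums $\sigma(v)$ are even and $\sigma+\varepsilon$ is a proper colouring of $H$.
\end{lemma}

\begin{pf}
Choose the signs $\varepsilon$ to maximise the number of \emph{crossing} edges, those whose ends have opposite signs. Let $c$ be a greedy proper colouring, with colours $0,1,2,\ldots$, of the spanning subgraph of non-crossing edges. Each vertex $v$ has at least $c(v)$ non-crossing edges leading to smaller colours. Orient exactly $c(v)$ of them away from $v$. Then orient some of the crossing edges so as to minimise $\sum_v|d^+(v)-d^-(v)|$.

We claim that $d^+=d^-$. If not, take $v$ with $d^-(v)>d^+(v)$. Let $X$ be the set of vertices reachable from $v$ by a path of crossing edges, each unoriented or oriented against the direction of travel. No $w\in X$ has $d^+(w)>d^-(w)$, for otherwise we could orient the unoriented edges of such a $v$--$w$ path forwards, unorient its other edges, and improve on the minimum. So more arcs enter $X$ than leave it. But every crossing edge between $X$ and $V(H)\smallsetminus X$ is an arc leaving $X$, by the definition of $X$. Thus most of the edges between these two sets are non-crossing, and reversing the signs on $X$ contradicts the choice of $\varepsilon$.

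Give each arc the sign of its head as its weight, and give unoriented edges weight $0$. The arcs entering $v$ and the $c(v)$ non-crossing arcs leaving $v$ have weight $\varepsilon(v)$, while the other arcs leaving $v$ have weight $-\varepsilon(v)$. Hence
$$\sigma(v)=\varepsilon(v)\left[d^-(v)+c(v)-\left(d^+(v)-c(v)\right)\right]=2\varepsilon(v)c(v).$$
The values $\sigma+\varepsilon=\varepsilon\cdot(2c+1)$ differ in sign across a crossing edge, and in absolute value across any other edge.
\qed
\end{pf}

We also need three observations. The first is the standard $T$-join argument, used in the same role in \cite[Lemma~5]{Keusch3}.

\begin{observation}\label{ParityObs}
Let $H$ be a connected bipartite graph with sides $X$ and $Y$, and let $b:X\cup Y\to\{-1,0,1\}$ be nonzero at an even number of vertices. Then $H$ has a weighting with $\sigma=b$ on $Y$ and $\sigma\equiv b \pmod 2$ on $X$.
\end{observation}

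\begin{pf}
Pair up the vertices with $b\neq 0$ and join each pair by a path. The set $J$ of edges lying on an odd number of these paths has odd degree exactly where $b\neq 0$. At each $y\in Y$, give the edges of $J$ the weights $1$ and $-1$ alternately, starting with $b(y)$ if $b(y)\neq 0$. Give all other edges weight $0$.
\qed
\end{pf}

The second is a small instance of the polynomial method~\cite{Alon}, which was applied to edge weightings in~\cite{BGN}.

\begin{observation}\label{StarObs}
For any integers $c_1,\ldots,c_a$ with $a\geq 2$, there are $t_1,\ldots,t_a\in\{-1,1\}$ such that $c_i+\sum_{j\neq i}t_j\neq 0$ for every $i$.
\end{observation}

\begin{pf}
Let $p(t)=\prod_i(c_i+\sum_{j\neq i}t_j)$. As $p$ has degree $a$, the average of $t_1\cdots t_a\,p(t)$ over $\{-1,1\}^a$ equals the coefficient of $t_1\cdots t_a$ in $p$. This is the number of derangements of $a$ elements, which is positive. So $p(t)\neq 0$ for some $t\in\{-1,1\}^a$.
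\qed
\end{pf}

The third comes from the familiar proof that regular bipartite graphs have no cut vertices.

\begin{observation}\label{BlockObs}
A connected bipartite graph of maximum degree at most $d$ is either $d$-regular or has a vertex of degree less than $d$ which is not a cut vertex.
\end{observation}

\begin{pf}
This is clear if there are no cut vertices. Otherwise let $Q$ be an end-block and $w$ its cut vertex. The other vertices of $Q$ are not cut vertices, and all their edges lie in $Q$. If they all had degree $d$, then counting the edges of $Q$ from its two sides would show that $d$ divides $d_Q(w)$. But $0<d_Q(w)<d$.
\qed
\end{pf}

\subsection{Initial weighting}

We may assume that $G=(V,E)$ is connected. If $G$ is a cycle, each edge has to differ in weight only from the (at most two) edges two steps away from it, so three weights can be assigned greedily. Let then $d\geq 3$.

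Start with a set $I$ consisting of one vertex. As long as some vertex is at distance $2$ from $I$, add one such vertex to $I$. The set $I$ stays independent, and the edges incident with it always form a connected graph. Therefore, at the end, the edges between $I$ and $R:=V\smallsetminus I$ form a connected spanning bipartite subgraph $B$ of $G$.

If $|R|$ is even, put $R^*:=R$. If $|R|$ is odd, put $R^*:=R\smallsetminus\{r\}$ for a vertex $r\in R$ to be chosen below. In both cases $|R^*|$ is even. Weight $G[R^*]$ and fix $\varepsilon:R^*\to\{-1,1\}$ by Lemma~\ref{CutLemma}. Call an extension of this weighting to $G$ \emph{good} if
\begin{itemize}
\item[(i)] for each $v\in R^*$, the edges from $v$ to $V\smallsetminus R^*$ have total weight $\varepsilon(v)$;
\item[(ii)] every vertex outside $R^*$ has an even sum.
\end{itemize}
In a good extension the sums on $R^*$ are odd and colour $G[R^*]$ properly. So \emph{the only possible conflicts join $r$ to its neighbours in $I$}.

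If $|R|$ is even, Observation~\ref{ParityObs} applied to $B$, with $b=\varepsilon$ on $R$ and $b=0$ on $I$, gives a good extension, and we are done. Here and below, the side contained in $R$ plays the role of $Y$.

\subsection{The exceptional vertex}

Suppose that $|R|$ is odd. Call a vertex of $R$ \emph{private} if it has only one neighbour in $I$. Deleting all private vertices from $B$ leaves a connected bipartite graph $B^\circ$ containing $I$.

If $B^\circ$ is $d$-regular, then $G=B^\circ$ and $|I|=|R|$, and we weight $G$ directly. Take a vertex $x$ with $G-x$ connected. By symmetry we may assume that $x\in I$. Give three edges at $x$ weight $1$ and the others weight $0$. Apply Observation~\ref{ParityObs} to $G-x$, with $b(v)=1-\omega(xv)$ on $R$ and $b=0$ elsewhere; there are $|R|-3$ nonzero values. Now the sums are $1$ on $R$, $3$ at $x$, and even on the rest of $I$, so there is no conflict.

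Otherwise, by Observation~\ref{BlockObs}, some vertex $z$ has degree less than $d$ in $B^\circ$ and is not a cut vertex of $B^\circ$.

\medskip
\noindent\textbf{Case 1: $z\in R$.} Put $r:=z$. Then $B-r$ is connected, and $r$ has neighbours $x_1,\ldots,x_a$ in $I$, where $2\leq a<d$. Hence $r$ also has a neighbour $u\in R^*$. Give the edges from $r$ to $R^*$ weight $0$, except that $\omega(ru)=\varepsilon(u)$ if $a$ is odd. (This way of making the sum at a deleted vertex even is taken from \cite[Lemma~8]{Keusch3}.)

Apply Observation~\ref{ParityObs} to $B-r$, with $b(v)=\varepsilon(v)-\omega(rv)$ on $R^*$, $b=1$ on $x_1,\ldots,x_a$, and $b=0$ elsewhere. The number of nonzero values is $|R^*|+a$ for even $a$ and $|R^*|+a-1$ for odd $a$, so it is even. Every choice of weights $t_i\in\{-1,1\}$ for the remaining edges $rx_i$ now gives a good extension. Moreover,
$$\sigma(r)-\sigma(x_i)=c_i+\sum_{j\neq i}t_j,$$
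where $c_i$ does not depend on this choice. By Observation~\ref{StarObs}, some choice leaves no conflict.

\medskip
\noindent\textbf{Case 2: $z\in I$.} Write $x:=z$. As $x$ has degree $d$ in $B$, it has a private neighbour, which we take as $r$. We need a good extension with $\sigma(r)\neq\sigma(x)$.

\smallskip
\emph{Suppose first that $r$ and $x$ have a common neighbour $u$.} Give all edges at $r$ weight $0$, and apply Observation~\ref{ParityObs} to the connected graph $B-r$, with $b=\varepsilon$ on $R^*$ and $b=0$ on $I$. This extension is good and $\sigma(r)=0$, so we are done unless $\sigma(x)=0$. In that case choose $\eta\in\{-1,1\}$ with $|\omega(ux)-\eta|\leq 1$. Subtract $\eta$ from $\omega(ux)$, and put $\omega(ur)=\eta$ and $\omega(rx)=1$. Only the sums at $r$ and $x$ change. They become $1+\eta$ and $1-\eta$, which are even and different.

\smallskip
\emph{Suppose now that $r$ and $x$ have no common neighbour.} Let $P$ be the set of private neighbours of $x$ other than $r$. The graph $B':=B-(P\cup\{r,x\})$ arises from $B^\circ-x$ by attaching leaves, so it is connected. As $d\geq 3$, the vertex $r$ has two neighbours $u_1,u_2\in R^*$. They are not adjacent to $x$, so $I\neq\{x\}$, and therefore $x$ has a neighbour $u_3$ in $B^\circ$. The vertices $u_1,u_2,u_3$ are distinct and lie in $B'$.

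Put $\omega(xv)=\varepsilon(v)$ for $v\in P$, and give all other edges at $x$ or $r$ weight $0$ for now. To \emph{switch on} one of the edges $ru_1$, $ru_2$, $xu_3$ means to give it the weight $\varepsilon(u_i)$ of its end $u_i$. Each switch changes $\sigma(r)-\sigma(x)$ by $1$ or $-1$, so two of the three have the same effect. Switch on the third if $|P|$ is odd. Then $\sigma(r)-\sigma(x)$ is even. If it is zero, switch on the first two edges, which makes it $\pm 2$. Next choose $\omega(rx)\in\{0,1\}$ so that the different numbers $\sigma(r)$ and $\sigma(x)$ are both even.

Let $U$ be the set of those $u_i$ whose edges were switched on, so that $|P|+|U|$ is even. Apply Observation~\ref{ParityObs} to $B'$, with $b=\varepsilon$ on the set $R^*\smallsetminus(P\cup U)$, which has even size, and $b=0$ elsewhere. This completes a good extension with $\sigma(r)\neq\sigma(x)$, and with it the proof of Theorem~\ref{MainTh}.
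\qed

\section{Concluding Remarks}

Three weights are needed for every $d\geq 2$. In a vertex-colouring weighting of $K_{d+1}$ with two weights, the edges of one weight would form a spanning subgraph with pairwise different degrees, which is impossible.

The argument above does not replace~\cite{Keusch3} for general graphs. Regularity allowed us to centre the weights at $0$, and hence to use signs in Lemma~\ref{CutLemma}. It also let Observation~\ref{BlockObs} locate the exceptional vertex, and it excluded vertices of degree $1$ and $2$ once cycles were set aside. It would be interesting to know whether the odd case has an equally short treatment in all graphs.

\end{document}
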